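# An inverse sum-product theorem for large sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** There is an absolute constant $c>0$ such that the following holds for every large prime $p$ and every $A\subseteq\mathbb F_p^*$ with $|A|\ge p^{2/3-c}$.

1. If $|A+A|,|AA|\le\sqrt{Kp|A|}$, then all but $K^{O(1)}(p/|A|)^{3/2}$ elements of $A$ lie in a set $P\cap Q$ of size at most $K^{O(1)}|A|$, where $P$ has additive and $Q$ has multiplicative doubling $K^{O(1)}$.
2. If moreover $K$ is fixed, then almost all of $A$ lies in an intersection $U\cap V$ of size $(1+o(1))|U||V|/p$, where $U+U$ and $VV$ are asymptotically no larger than $A+A$ and $AA$.
3. One has $|A+A^*|\ge(1-o(1))\min(2\sqrt{p|A|},p)$, where $A^*$ is the set of inverses. This proves a conjecture of Semchankau. We also determine the extremal sets of size $o(p)$.

The analogues of (1) and (2) for $A+A^*$ hold too. The stronger statement conjectured by Semchankau and Shkredov turns out to be false.

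## 1. Introduction

The basic inverse theorem for one operation describes the sets for which the inequality $|P+P|\ge|P|$ is nearly tight; see [TV, Chapter 5].

**Theorem (Freiman; Green–Ruzsa).** *A finite subset $P$ of an abelian group with $|P+P|\le K|P|$ is contained in a coset progression of rank $O_K(1)$ and size $O_K(|P|)$.*

For two operations, an inequality of the correct order is known for large subsets of a prime field [Ga].

**Theorem (Garaev, 2008).** *If $A\subseteq\mathbb F_p$ and $|A|\ge p^{2/3}$, then $|A+A||AA|\gg p|A|$.*

This order is attained by suitable intersections of an arithmetic progression with a geometric one. We prove the matching inverse theorem: every nearly extremal set comes from such an intersection, with generalized progressions allowed. Freiman's theorem does not apply to $A$ itself, since both doubling constants of $A$ may be powers of $p$.

We treat two settings at once. Each consists of groups $G_1,G_2$ (both written additively), maps $\varphi_i:\mathbb F_p^*\to G_i$, and an involution $i\mapsto i'$ of $\{1,2\}$.

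* **(a)** $G_1=\mathbb F_p$, $G_2=\mathbb F_p^*$, $\varphi_1(x)=\varphi_2(x)=x$, and $i'=i$.
* **(b)** $G_1=G_2=\mathbb F_p$, $\varphi_1(x)=x$, $\varphi_2(x)=1/x$, and $i'=3-i$.

For $A\subseteq\mathbb F_p^*$ put $n=|A|$, $A_i=\varphi_i(A)$ and $S_i=A_i+A_{i'}$. Thus $S_1=A+A$ and $S_2=AA$ in (a), while $S_1=S_2=A+A^*$ in (b). For $W_i\subseteq G_i$ write
$$[W_1,W_2]=\{x\in\mathbb F_p^*:\varphi_1(x)\in W_1,\ \varphi_2(x)\in W_2\}.$$

Let $K\ge2$, and let $c>0$ be a sufficiently small absolute constant. We call $A$ *$K$-extremal* if there are numbers $s_1,s_2$ with
$$s_i\ge|S_i|,\qquad s_i=s_{i'},\qquad s_1s_2=Kpn,$$
such that either

* **(I)** $n\ge p^{2/3}\log p$, or
* **(II)** $n\ge p^{2/3-c}$ and $s_1=s_2$.

**Main Lemma.** *Let $K$ be fixed and let $A$ be $K$-extremal. Then there are sets $W_i\subseteq G_i$ such that*

1. *$|A\setminus[W_1,W_2]|=o(n)$,*
2. *$|[W_1,W_2]|=(1+o(1))|W_1||W_2|/p$,*
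3. *$|(W_i+W_{i'})\setminus S_i|=o(|S_i|)$ for $i=1,2$.*

*Remark.* By (1) and (2), $|W_1||W_2|\ge(1-o(1))pn$. So $W_i$ may be larger than $A$ by a power of $p$, and yet it creates almost no new sums.

The lemma reduces questions about two operations to classical questions about one. In Section 5 we use it for the following.

*Question:* Which sets nearly attain Garaev's bound?

*Question:* How small can $A+A^*$ be when $A$ has density $p^{-\varepsilon}$?

*Question:* What is the structure of $A$ when $|A+A^*|\ll\sqrt{p|A|}$?

The proof of the Main Lemma uses the triangle removal lemma, so its dependence on $K$ is poor. It rests on a second result, in which the dependence is polynomial. Call $(P_1,P_2)$, with $P_i\subseteq G_i$, an *$L$-frame* if
$$P_i=P_{i'},\qquad |P_i|\ge s_i/L,\qquad |P_i+P_i|\le Ls_i\qquad(i=1,2).$$
Put $m=s_1/n$ if we are in setting (b) and $n\ge p^{2/3}$. In all other cases put $m=p\max(s_1,s_2)/n^2$.

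**Supplementary Lemma.** *Let $K\ge2$ be arbitrary and let $A$ be $K$-extremal. Then there is a $K^{O(1)}$-frame with $|A\setminus[P_1,P_2]|\le K^{O(1)}m$.*

Section 3 fixes notation and Section 4 lists the properties of frames. The theorems are stated in Section 5. After the auxiliary results of Section 6, they are proved in Section 7. Sections 8 and 9 contain the proofs of the two lemmas.

## 2. Acknowledgements

The idea of wrapping a set in sets of small Wiener norm and then applying Weil's bound is due to Semchankau [Se]. The form of the Main Lemma follows a theorem of Semchankau and Shkredov [SS] for sets of positive density. Proposition 6.5 is a two-set version of a theorem of Shkredov [Shk], and identity (3.1) belongs to his method of higher energies.

We also use the sampling argument of Croot and Sisask [CS]. Passing from a sparse set to a dense one through a restriction estimate goes back to Green [Gr2].

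The incidence bounds in Proposition 6.2 are quoted from recent preprints of Lewko [Lw] (see also Miao and Xie [MX]) and Le Quang-Ham [Le]. The final remark shows that they are not needed when $s_1=s_2$ and $n\ge p^{5/7}$.

## 3. Notation

The prime $p$ is always large, and $o(1)$ refers to $p\to\infty$. Constants in $O$ and $\ll$ are absolute unless a subscript says otherwise. When a parameter $L\ge2$ has been specified, $X\lesssim Y$ means $X\le L^{O(1)}Y$. We write $B^*=\{1/b:b\in B,\ b\ne0\}$. For subsets $A',A'',Y$ of $\mathbb F_p^*$, the subscript $i$ denotes the image under $\varphi_i$.

Let $f,g$ be real functions on a finite abelian group $G$. Norms $\|f\|_q$ and inner products use counting measure, and $\mathbb Ef$ is the mean of $f$. Put
$$(f*g)(x)=\sum_yf(y)g(x-y),\qquad(f\circ g)(x)=\sum_yf(y)g(x+y).$$
The Fourier transform is $\hat f(\gamma)=\sum_xf(x)\overline{\gamma(x)}$, and the Wiener norm is $\|f\|_\omega=\mathbb E_\gamma|\hat f(\gamma)|$. We use the standard inequalities
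$$\|fg\|_\omega\le\|f\|_\omega\|g\|_\omega,\qquad\|f\circ g\|_\omega\le\|f\|_2\|g\|_2,\qquad\|\widehat{fg}\|_\infty\le\|f\|_\omega\|\hat g\|_\infty .$$
An arithmetic progression in $\mathbb F_p$ has Wiener norm $O(\log p)$, and a coset of a subgroup has Wiener norm $1$.

Let $\mu_B$ be the uniform probability measure on $B$, and put $\rho_B=\mu_B\circ\mu_B$. By Cauchy–Schwarz,
$$\|\rho_B\|_2^2\le\|\rho_B\|_3^{3/2},\qquad\langle\rho_B,\rho_{B'}\rangle=\|\mu_B*\mu_{B'}\|_2^2\ge1/|B+B'|.$$
For a real function $w$, expanding the square shows that
$$T(y,z)=\sum_xw(x)\mu_B(y-x)\mu_B(z-x)\quad\text{satisfies}\quad\|T\|_2^2=\sum_u(w\circ w)(u)\rho_B(u)^2.\tag{3.1}$$

For a $K$-extremal set define
$$\Lambda=\frac{p^2\log p}{n^3},\qquad\eta=\frac{\Lambda n}{\min(s_1,s_2)}.$$
Note that $s_i\ge n$. In case (I), $\eta\le\Lambda\le(\log p)^{-2}$. In case (II), taking $c\le1/200$, we have $\Lambda\le p^{4c}$ and $\eta\le p^{-1/7}$. In both cases, for $\{i,j\}=\{1,2\}$,
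$$\frac{ps_i}{n^3}\le K\eta,\qquad\frac{s_i^2s_j\log p}{n^4}\le K^2\eta,\qquad m\le K\eta n.\tag{3.2}$$

## 4. Discussion on Frames

Let $n,s_1,s_2$ be the parameters of a $K$-extremal set. Let $(P_1,P_2)$ be an $L$-frame with $L\ge K$, and let $A'\subseteq[P_1,P_2]$ have at least $n/L$ elements. The following properties are proved in Section 8.

**Property 1.** *We have $|[P_1,P_2]|\lesssim n$.*

**Property 2.** *Every $Z\subseteq G_i$ satisfies $|Z+A'_i|\gtrsim s_i\min(1,|Z|/m)$.*

**Property 3.** *There is $h_i\ge0$ with $\rho_{A'_i}\lesssim1/s_i+h_i$ pointwise and $\|h_i\|_3^3\lesssim\eta/s_i^2$. In particular, $\|\rho_{A_i'}\|_3^3\lesssim s_i^{-2}$ and $\|\rho_{A_i'}\|_2^2\lesssim s_i^{-1}$.*

**Property 4.** *For every $\psi:G_i\to\mathbb R$, the function $f=\mu_{A'_{i'}}\circ\psi$ satisfies*
$$\mathbb E_{x\in A'_i}f(x)^2\lesssim\frac{\|f\|_2^2+\eta^{1/6}\|\psi\|_2^2}{s_i}.$$

These properties say that $A'_i$ behaves like a set of size $s_i$. The key one is Property 4, a restriction estimate. It turns an $L^2$ approximation of a convolution on the whole group into an approximation on the sparse set $A'_i$.

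We use it twice. Below $p^{2/3}$, incidence geometry gives only a $p^{O(c)}$-frame, and Property 4 improves this to a $K^{O(1)}$-frame. It then lets us thicken $A_i'$ to a dense subset of a set of small doubling while creating few new sums.

## 5. Results

### 5.1. Sets with few sums and few products

For sets of positive density, Shao [Sha] found the optimal constant in the sum-product inequality by means of a regularity lemma. The next theorem describes all sets within a factor $K$ of Garaev's bound, down to density $p^{-1/3}\log p$, and further in the balanced case.

**Theorem 5.1.** *There are absolute constants $c,C>0$ with the following property. Let $K\ge2$, and let $A\subseteq\mathbb F_p^*$ satisfy one of the conditions*

* *(I) $|A|\ge p^{2/3}\log p$ and $|A+A||AA|\le Kp|A|$;*
* *(II) $|A|\ge p^{2/3-c}$ and $|A+A|,|AA|\le\sqrt{Kp|A|}$.*

*(1) There are $P\subseteq\mathbb F_p$ and $Q\subseteq\mathbb F_p^*$ with*
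$$|P+P|\le K^C|P|,\quad|QQ|\le K^C|Q|,\quad|P||Q|\le K^Cp|A|,\quad|P\cap Q|\le K^C|A|,$$
*such that $|A\setminus(P\cap Q)|$ is at most $K^C(p/|A|)^2$ in case (I) and at most $K^C(p/|A|)^{3/2}$ in case (II).*

*(2) If $K$ is fixed, there are $U\subseteq\mathbb F_p$ and $V\subseteq\mathbb F_p^*$ with*
$$|A\setminus(U\cap V)|=o(|A|),\qquad|U\cap V|=(1+o(1))|U||V|/p,$$
$$|U+U|\le(1+o(1))|A+A|,\qquad|VV|\le(1+o(1))|AA|.$$
*In particular,*
$$\frac{|U+U|}{|U|}\cdot\frac{|VV|}{|V|}\le(1+o(1))\frac{|A+A||AA|}{p|A|}.\tag{5.1}$$

*Remark.* Nothing is lost in (5.1). Whenever $|U\cap V|=(1+o(1))|U||V|/p$, the set $A=U\cap V$ satisfies the reverse inequality up to a factor $1+o(1)$.

For small constants we obtain an analogue of Freiman's $3k-4$ theorem.

**Theorem 5.2.** *Let $K$ and $\lambda<3$ be fixed, and let $A$ be as in Theorem 5.1. Suppose that $|A+A|=o(p)$ and $|A+A||AA|\le\lambda p|A|$. Then there are an arithmetic progression $P$ and a coset $H$ of a multiplicative subgroup such that*
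$$|A\setminus(P\cap H)|=o(|A|),\qquad|P\cap H|\le(\lambda-1+o(1))|A|.$$

### 5.2. The minimum of $|A+A^*|$

Balog, Broughan and Shparlinski [BBS] showed that $|A+A^*|\ge(1-o(1))\sqrt{p|A|}$ when $|A|$ is much larger than $p^{2/3}$. The correct constant was found in [Se] for nearly dense sets.

**Theorem (Semchankau, 2020).** *If $|A|\gg p\log\log p/\sqrt{\log p}$, then $|A+A^*|\ge(1-o(1))\min(2\sqrt{p|A|},p)$.*

It was conjectured there that this holds for $|A|\gg p^{1-\varepsilon}$ with some $\varepsilon>0$. We prove the conjecture with some $\varepsilon>1/3$.

**Theorem 5.3.** *If $A\subseteq\mathbb F_p^*$ and $|A|\ge p^{2/3-c}$, then*
$$|A+A^*|\ge(1-o(1))\min\big(2\sqrt{p|A|},\,p\big).$$
*If in addition $|A|=o(p)$ and $|A+A^*|\le(2+o(1))\sqrt{p|A|}$, then $|A\,\triangle\,(P\cap Q^*)|=o(|A|)$ for two arithmetic progressions $P,Q$ with the same difference, each of length $(1+o(1))\sqrt{p|A|}$.*

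*Remark.* The example $A=I\cap I^*$ from [Se], with $I$ an interval, shows that the bound is sharp throughout this range.

### 5.3. The structure of sets with small $A+A^*$

Semchankau and Shkredov [SS, Conjecture 1] proposed the following.

**Conjecture (Semchankau–Shkredov, 2026).** *For some absolute $\varepsilon>0$, let $|A|=\alpha p\ge p^{1-\varepsilon}$ and $|A+A^*|\le\kappa\sqrt{p|A|}$. Then there are $P,Q$ such that $P\cap Q^*$ contains all but $O_{\kappa,\alpha}(1)$ elements of $A$, and*
$$|P\cap Q^*|=(1+o(1))|P||Q|/p,\qquad|P+Q|\le(1+o(1))\kappa\sqrt{p|A|}.$$

For fixed $\alpha>0$ they proved two weaker forms. One allows $o(p)$ exceptional elements. The other allows $O(1/\alpha)$ exceptional elements and has $\kappa^{O(1)}$ in place of $\kappa$. Both have counterparts for sparse sets.

**Theorem 5.4.** *Let $K\ge2$, and let $A\subseteq\mathbb F_p^*$ satisfy $|A|\ge p^{2/3-c}$ and $|A+A^*|\le\sqrt{Kp|A|}$.*

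*(1) There is a set $P$ with*
$$|P+P|\le K^C|P|,\qquad|P|\le K^C\sqrt{p|A|},\qquad|P\cap P^*|\le K^C|A|,$$
*such that $|A\setminus(P\cap P^*)|\le K^C(p/|A|)^{3/2}$. If $|A|\ge p^{2/3}$, the exponent $3/2$ may be replaced by $1/2$.*

*(2) If $K$ is fixed, there are $U,V$ with*
$$|A\setminus(U\cap V^*)|=o(|A|),\quad|U\cap V^*|=(1+o(1))|U||V|/p,\quad|U+V|\le(1+o(1))|A+A^*|.$$

*Remark.* The exponent $1/2$ matches the obstruction noted in [SS]: adding $(p/|A|)^{1/2}$ arbitrary points to $A$ changes $K$ only by a bounded factor.

One cannot have both a bounded exceptional set and the sharp constant. The next theorem disproves the conjecture, since its first two conclusions force $|P||Q|\ge(1-o(1))p|A|$.

**Theorem 5.5.** *There is $\alpha>0$ and, for each large $p$, a set $A\subseteq\mathbb F_p^*$ with $|A|=(\alpha+o(1))p$ and $|A+A^*|\le3.54\sqrt{p|A|}$, which has the following property. If $|A\setminus(P\cap Q^*)|=O(1)$ and $|P||Q|\ge p|A|/2$, then $|P+Q|\ge3.56\sqrt{p|A|}$.*

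## 6. Auxiliary Lemmas

Let $\{i,j\}=\{1,2\}$. For a function $F$ on $G_j$, define $F^\dagger$ on $G_i$ by $F^\dagger(\varphi_i(x))=F(\varphi_j(x))$. At the remaining point of $G_i$, if there is one, put $F^\dagger=0$.

**Proposition 6.1.** *For functions $F_1$ on $G_1$ and $F_2$ on $G_2$,*
$$\Big|\sum_{x\in\mathbb F_p^*}F_1(\varphi_1(x))F_2(\varphi_2(x))-(p-1)\,\mathbb EF_1\,\mathbb EF_2\Big|\le2\sqrt p\,\|F_1\|_\omega\|F_2\|_\omega .$$
*Every Fourier coefficient of $F^\dagger-\mathbb EF$ is at most $3\sqrt p\,\|F\|_\omega$ in absolute value.*

*Proof.* Expand $F_1$ and $F_2$ in characters. The two trivial characters give the main term. Every other pair gives a Gauss or Kloosterman sum, possibly degenerate, of modulus at most $2\sqrt p$. For the second claim, take one of the two functions to be a character and use $|\mathbb EF|\le\|F\|_\omega$. ∎

The next statement is [Lw, Theorem 1] for lines. For hyperbolas it is a case of [Le, Theorem 1.1], which gives the same bound for every $K_{3,3}$-free bipartite graph between two subsets of $\mathbb F_p^2$ defined by a polynomial equation of bounded degree. That theorem applies because two distinct translates of $xy=1$ share at most two points.

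**Proposition 6.2.** *In $\mathbb F_p^2$, the number of incidences between $N_1$ points and $N_2$ lines, or between $N_1$ points and $N_2$ translates of the hyperbola $xy=1$, is*
$$O\big((N_1N_2)^{2/3}+N_1+N_2+N_1N_2/p\big).$$

**Proposition 6.3.** *Let $Y\subseteq\mathbb F_p^*$ and let $B,T\subseteq G_j$ be nonempty with $Y_j+B\subseteq T$. Put $r=1_{Y_i}\circ1_{Y_i}$ and $\tau_0=C_0(|Y||T|/p+|T|/|B|)$, where $C_0$ is a large absolute constant. Then*
$$\sum_{u:\,r(u)>\tau_0}r(u)^3\ll\frac{|Y|^2|T|^2}{|B|}\log p.$$

*Proof.* Let $\tau_0\le\tau\le|Y|$ and $D=\{r\ge\tau\}$. Set $B_i=-Y_i$, $T_i=D$, $B_j=B$ and $T_j=T$. Join $b\in B_1\times B_2$ to $z\in T_1\times T_2$ if $z-b=(\varphi_1(x),\varphi_2(x))$ for some $x$. In field notation this relation is $z_2=b_2(z_1-b_1)$ in (a), and $(z_1-b_1)(z_2-b_2)=1$ in (b). Distinct $b$ give distinct curves.

The elements $x\in Y$ account for at least $\tau|D||B|$ edges. Hence
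$$\tau|D||B|\ll(|D||T||Y||B|)^{2/3}+|D||T|+|Y||B|+|D||T||Y||B|/p.$$
Since $\tau\ge\tau_0$, the second and fourth terms are absorbed by the left side. So
$$|D|\ll\frac{|Y|^2|T|^2}{|B|\tau^3}+\frac{|Y|}\tau.$$
The first term dominates, because $\tau\le|Y|\le|T|$ and $|B|\le|T|$. Now sum over dyadic $\tau$. ∎

We need the weighted Balog–Szemerédi–Gowers theorem of Bourgain and Gamburd; see [T, Lemma 1.4.1].

**Proposition 6.4.** *Let $L\ge2$ and let $\nu$ be a symmetric probability measure on $G$ with $\|\nu*\nu\|_2\ge\|\nu\|_2/L$. Then there is a set $H$ with $\nu(H)\gtrsim1$, $|H|\gtrsim\|\nu\|_2^{-2}$ and $|H+H|\lesssim\|\nu\|_2^{-2}$.*

**Proposition 6.5.** *Let $L\ge2$. Suppose that $|B+B'|\le s$ and $\|\rho_B\|_3^3,\|\rho_{B'}\|_3^3\le L/s^2$. Then there is a set $P$ with $|P|\gtrsim s$, $|P+P|\lesssim s$ and $|B\cap P|\gtrsim|B|$.*

*Proof.* Write $S=B+B'$ and $\rho=\rho_B$. Both $\|\rho\|_2^2$ and $\|\rho_{B'}\|_2^2$ are $\lesssim1/s$. Since $\langle\rho,\rho_{B'}\rangle\ge1/s$, we also have $\|\rho\|_2^2\gtrsim1/s$.

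Let $D=\{\rho\ge\frac12\|\rho\|_2^2\}$. Then $\sum_D\rho^2\ge\frac12\|\rho\|_2^2$, and so
$$\rho(D)\ge\Big(\sum_D\rho^2\Big)^2\big/\|\rho\|_3^3\gtrsim1.$$

Let $T$ be the distribution of $(x+b_1,x+b_2)$, where $x\in B'$ and $b_1,b_2\in B$ are independent and uniform. By (3.1) and Hölder's inequality, $\|T\|_2^2\le L/s^2$. The measure $T$ gives mass $\rho(D)$ to the set $\{(y,z)\in S^2:z-y\in D\}$. This set therefore has $\gtrsim s^2$ elements. Consequently
$$s\lesssim\sum_{y,z\in S}\rho(z-y)=\mathbb E_\gamma\,\hat\rho\,|\hat1_S|^2\le(\mathbb E\hat\rho^4)^{1/4}\big(\mathbb E|\hat1_S|^{8/3}\big)^{3/4}\le\|\rho*\rho\|_2^{1/2}s^{5/4}.$$
Thus $\|\rho*\rho\|_2^2\gtrsim1/s\gtrsim\|\rho\|_2^2$. Take $H$ from Proposition 6.4. Since $\rho(H)$ is an average of the numbers $\mu_B(b+H)$, a suitable translate of $H$ serves as $P$. ∎

Next is Green's removal lemma [Gr1] for sets of small doubling. The proof is that of Král', Serra and Vena [KSV].

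**Proposition 6.6.** *For all $L,\zeta>0$ there is $\xi>0$ with the following property. Let $|R+R|\le L|R|$, $E_1,E_2\subseteq R$ and $Z\subseteq R+R$. If $e_1+e_2=z$ has at most $\xi|R|^2$ solutions in $E_1\times E_2\times Z$, then all of them can be destroyed by deleting at most $\zeta|R|$ elements from each set.*

*Proof.* Take disjoint copies of $R$, $R+R$ and $R+R+R$, with vertices $u,v,w$ respectively. There are $O_L(|R|)$ vertices. Join $u,v$ if $v-u\in E_1$, join $v,w$ if $w-v\in E_2$, and join $u,w$ if $w-u\in Z$. Label each edge by this difference.

There are at most $\xi|R|^3$ triangles. For small $\xi$, the triangle removal lemma destroys them by removing at most $\zeta|R|^2/3$ edges. Delete each element that labels at least $|R|/3$ removed edges of its type. Every solution gives $|R|$ edge-disjoint triangles, so one of its three entries is deleted. ∎

**Proposition 6.7.** *Let $U,V\subseteq\mathbb F_p$ satisfy $|V|\le|U|\le2|V|$, $|U|=o(p)$ and $|U+V|=|U|+|V|+r$ with $r\le|V|-4$. Then $U$ and $V$ lie in arithmetic progressions with the same difference, of lengths at most $|U|+r+1$ and $|V|+r+1$.*

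*Proof.* By the Plünnecke–Ruzsa inequalities, $U\cup V$ has bounded doubling. By rectification [GR], it lies in an arithmetic progression of length less than $p/2$. The claim thus reduces to the same statement in $\mathbb Z$, which is the $3k-4$ theorem of Freiman, Lev–Smeliansky and Stanchescu; see [Gy, Chapter 7]. ∎

## 7. Applications of the Main and Supplementary Lemmas

### 7.1. Proof of Theorems 5.1 and 5.4

For Theorem 5.1 use setting (a). In case (I) take $s_1=|A+A|$ and $s_2=Kpn/s_1$, so that $m\le K(p/n)^2$. In case (II) take $s_1=s_2=\sqrt{Kpn}$, so that $m=\sqrt K(p/n)^{3/2}$.

For Theorem 5.4 use setting (b) with $s_1=s_2=\sqrt{Kpn}$. Here $m=\sqrt K(p/n)^{1/2}$ if $n\ge p^{2/3}$, and $m=\sqrt K(p/n)^{3/2}$ otherwise.

In each theorem, part (1) follows from the Supplementary Lemma and Property 1, and part (2) follows from the Main Lemma. ∎

### 7.2. Proof of Theorem 5.2

Take $U,V$ from Theorem 5.1(2). Since $|U+U|=o(p)$, the Cauchy–Davenport inequality gives $|U+U|\ge2|U|-1$. By (5.1),
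$$|U+U|\le(\lambda+o(1))|U|,\qquad|VV|<\tfrac32|V|.$$
By Proposition 6.7, $U$ lies in a progression $P$ with $|P|\le|U+U|-|U|+1$. By Kneser's theorem, $V$ lies in a coset $H$ with $|H|=|VV|$. Hence
$$|P||H|\le|U+U||VV|-(|U|-1)|V|\le(\lambda-1+o(1))pn.$$
Finally, $|P\cap H|=|P||H|/p+O(\sqrt p\log p)$ by Proposition 6.1. ∎

### 7.3. Proof of Theorem 5.3

We may assume $|A+A^*|\le3\sqrt{pn}$. Take $U,V$ from Theorem 5.4(2). Then $|U||V|\ge(1-o(1))pn$, and by Cauchy–Davenport
$$(1+o(1))|A+A^*|\ge|U+V|\ge\min(|U|+|V|-1,p)\ge(1-o(1))\min(2\sqrt{pn},p).$$

Under the additional hypotheses, this chain forces $|U|,|V|=(1+o(1))\sqrt{pn}$ and $|U+V|=|U|+|V|+o(|V|)$. Proposition 6.7 gives progressions $P\supseteq U$ and $Q\supseteq V$ with the same difference and of length $(1+o(1))\sqrt{pn}$. The set $P\cap Q^*$ contains $(1-o(1))n$ elements of $A$. By Proposition 6.1 its size is $|P||Q|/p+O(\sqrt p\log^2p)=(1+o(1))n$. ∎

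### 7.4. Proof of Theorem 5.5

We work in setting (b). The idea is to add to a set $I\cap J^*$ a slowly growing number of points. Each new point acts nontrivially on its own small piece of $J$, so deleting boundedly many of them changes little.

*The construction.* Let $\delta=10^{-3}$ and $I=\{1,\dots,\lfloor\delta p\rfloor\}$. Let $k_0\to\infty$ so slowly that $M=2k_0^2$ satisfies $M^{k_0}\le\log p$. Put $u_j=M^j/2$ for $1\le j\le k_0$.

By Proposition 6.1 and averaging, there is an integer $t\in(p/5,p/4)$ for which $\mathcal J=\{j:t+u_j\in I^*\}$ has $k\ge\delta k_0/2$ elements. Split $I$ into $k$ nearly equal intervals $I_j$, $j\in\mathcal J$, and set
$$J=\bigcup_{j\in\mathcal J}\{y\in I_j:\ (y\bmod M^j)\in[0,M^j/2)\},\qquad X=\{t+u_j:j\in\mathcal J\},$$
$$A=(I\cap J^*)\cup X.$$
The set $J$ is a disjoint union of $p^{o(1)}$ progressions, so $\|1_J\|_\omega=p^{o(1)}$. Hence $|A|=(\delta^2/2+o(1))p$.

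Call $y\in I_j$ *good* if all $y\pm u_i$ with $i\in\mathcal J$ lie in $I_j$, and
$$1_J(y\pm u_i)=1_J(y)\ \text{ for }i\ne j,\qquad1_J(y+u_j)=1-1_J(y).$$
We have $M^j\mid u_i$ for $i>j$, and $u_i\le M^{j-1}$ for $i<j$. So all but $O(p/M)=o(p/k)$ elements of $I$ are good.

Put $S_0=(I+I)\cup(t+J)$, a set of size $(2.5\delta+o(1))p$. Since $A^*\subseteq I$, we have $(I\cap J^*)+A^*\subseteq S_0$. For good $y\in J$, the set $X+y$ has only one element outside $t+J$. Therefore
$$|A+A^*|\le|S_0|+|A|+o(p)\le3.54\sqrt{p|A|}.$$

Now let $P,Q$ be as in the theorem and put $A'=A\cap P\cap Q^*$. Say that $j\in\mathcal J$ *survives* if $t+u_j\in A'$. All but $O(1)$ indices survive.

*The set $P+Q$ contains all but $o(p)$ elements of $S_0$.* By Proposition 6.1, the functions $1_{I\cap J^*}-\frac{|J|}p1_I$ and $1_{J\cap I^*}-\frac{|I|}p1_J$ have all Fourier coefficients at most $p^{1/2+o(1)}$. By Parseval's identity, outside a set of size $o(p)$,
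$$1_{I\cap J^*}*1_{J\cap I^*}=\tfrac{\delta^2}2\,1_I*1_J+o(p)=\tfrac{\delta^2}4\,1_I*1_I+o(p).$$
Deleting $O(1)$ elements changes the left side by $O(1)$. So almost all of $I+I$ lies in $P+Q$.

Next let $I_0=\{1,\dots,\lfloor\delta p/2\rfloor\}$ and $F=\mu_{I_0}*1_{I_0}$. Then $F\le1_I$, $\|F\|_\omega\le1$ and $\mathbb EF=\delta/2+o(1)$. Let $\nu$ be uniform on the $u_i$ with $i$ surviving. By Proposition 6.1, $\|\nu*F^\dagger-\mathbb EF\|_2^2\ll p/k$. Hence $(\nu*1_{I^*})(y)\ge\delta/4$ for all but $o(p)$ values of $y$.

If such a $y$ is a good element of $J\cap I_j$, then $y-u_i\in J\cap I^*$ for some surviving $i\ne j$. Apart from $O(k)$ values of $y$, this element lies in $Q$, and then $t+y\in P+Q$. So almost all of $t+J$ lies in $P+Q$.

*The set $E=(P+Q)\setminus S_0$ is large.* Fix $a\in A'\cap I$ and a surviving index $l$. Suppose that $y\in Q$ and that both $y+a$ and $y+t+u_l$ lie in $S_0$. If $y+t+u_l\in I+I$, then $y+a$ lies within $3\delta p$ of $-t$, which is impossible. Hence $y\in I-u_l$. It follows that $|Q\setminus I|\le2|E|+o(p)$.

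For each surviving $j$, fix a surviving $i\ne j$. If $y\in Q\cap I_j$ is good, then one of $y+u_i$ and $y+u_j$ lies in $I_j\setminus J$. Adding $t$ gives an element of $E$, and each element of $E$ arises from at most two values of $y$. The intervals $I_j$ with $j$ not surviving have total size $o(p)$. Thus $|Q\cap I|\le2|E|+o(p)$, and altogether $|Q|\le4|E|+o(p)$.

If $|E|\le\delta p/50$, then $|Q|\le(0.08\delta+o(1))p$ and $|P|\le|P+Q|\le(2.52\delta+o(1))p$. This contradicts $|P||Q|\ge p|A|/2=(0.25+o(1))\delta^2p^2$. Hence $|E|>\delta p/50$, and
$$|P+Q|\ge(2.52\delta-o(1))p\ge3.56\sqrt{p|A|}.\qquad∎$$

## 8. Wrappers and Frames

### 8.1. Wrapping sparse sets

The following theorem involves only one group. Its two hypotheses will be supplied by Properties 3 and 4.

**Wrapper Theorem.** *For $L\ge2$ and $0<\varepsilon<1$ there is $\delta\in(0,1)$ with the following property. Let $P\subseteq G$ satisfy $|P|\ge s/L$ and $|P+P|\le Ls$. Let $B_1,B_2\subseteq P$ be nonempty, put $S=B_1+B_2$, and suppose that $|S|\le s$ and*

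* *(i) $\rho_{B_i}\le L/s+h_i$, where $h_i\ge0$ and $\|h_i\|_3^3\le\delta/s^2$, for $i=1,2$;*
* *(ii) $\mathbb E_{x\in B_1}(\mu_{B_2}\circ\psi)(x)^2\le\big(L\|\mu_{B_2}\circ\psi\|_2^2+\delta\|\psi\|_2^2\big)/s$ for all real $\psi$.*

*Then there are $F_1,F_2:G\to[0,1]$, equal if $B_1=B_2$, such that*

1. *$\|F_i\|_\omega=O_{L,\varepsilon}(1)$ and $\|F_i\|_1\lesssim s$;*
2. *$F_i>3/4$ on all but $12\varepsilon|B_i|$ elements of $B_i$;*
3. *at most $\varepsilon s$ elements of $\{F_1>1/2\}+\{F_2>1/2\}$ lie outside $S$.*

*Proof.* Choose an integer $k$ large in terms of $L,\varepsilon$, and then $\delta$ small in terms of $L,\varepsilon,k$. Put $R=P+P-P$. By the Plünnecke–Ruzsa inequalities, $s\lesssim|R|\le|R+R|\lesssim s$.

*Step 1: almost periods.* Let $\rho=\rho_{B_2}$ and $\Phi=\rho\circ1_S$. By (i), $\|\rho\|_3^3\ll L^2/s^2$, so $\|\rho\|_2^2\ll L/s$.

For $y\in(P-P)^k$ put $\Phi_y(x)=\frac1k\sum_{l=1}^k1_S(x+y_l)$. If the $y_l$ are sampled independently from $\rho$, the expectation of $\|\Phi_y-\Phi\|_2^2$ is at most $s/k$. So the set $\mathcal Y$ of tuples with $\|\Phi_y-\Phi\|_2^2\le2s/k$ has probability at least $1/2$. By Cauchy–Schwarz,
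$$|\mathcal Y|\ge\tfrac14\|\rho\|_2^{-2k}\gg_{L,k}s^k.$$

For $t\in P$, the sets $\mathcal Y+(t,\dots,t)$ all lie in $R^k$. Hence for some $z\in R^k$ the set $T=\{t\in P:z-(t,\dots,t)\in\mathcal Y\}$ has size $\gg_{L,k}s$. For $t\in T$ we have $\|\Phi_z-\Phi(\cdot+t)\|_2^2\le2s/k$. Putting $\beta=\rho_T$ and using the triangle inequality, we get
$$\|\Phi-\beta*\beta*\Phi\|_2\le6\sqrt{s/k}.$$

*Step 2: thickening.* Let $\nu_i=\mu_{B_i}*\beta$, a probability measure on $R$. Let $\psi=1_S-\beta*\beta*1_S$. Since $0\le\hat\beta\le1$, we have $\|\psi\|_2^2\le s$. By Step 1,
$$\|\mu_{B_2}\circ\psi\|_2^2=\langle\rho\circ\psi,\psi\rangle\le6s/\sqrt k.$$
Now (ii) gives
$$(\nu_1*\nu_2)(G\setminus S)=\mathbb E_{x\in B_1}(\mu_{B_2}\circ\psi)(x)\le\big(6L/\sqrt k+\delta\big)^{1/2}=:\xi .$$
By (i) and the choice of $\delta$,
$$\|\nu_i\|_2^2=\langle\rho_{B_i},\beta*\beta\rangle\le L/s+\|h_i\|_3|T|^{-1/3}\le2L/s.\tag{8.1}$$
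This last bound does not depend on $k$.

*Step 3: removal.* Let $E_i=\{\nu_i\ge\varepsilon/|R|\}$, so that $\nu_i(E_i)\ge1-\varepsilon$. At most $\xi\varepsilon^{-2}|R|^2$ pairs in $E_1\times E_2$ have their sum in $Z=(R+R)\setminus S$. By the choice of $k$ and $\delta$, Proposition 6.6 lets us destroy all these solutions by deleting at most $\varepsilon^2s/(2L)$ elements from each of $E_1,E_2,Z$.

Let $E_i'$ be what remains of $E_i$. If $B_1=B_2$, replace both sets by $E_1'\cap E_2'$. By (8.1) and Cauchy–Schwarz, each deleted set has $\nu_i$-measure at most $\varepsilon$. Hence
$$\nu_i(E_i')\ge1-3\varepsilon,\qquad|(E_1'+E_2')\setminus S|\le\varepsilon s.$$

*Step 4: conclusion.* Put $F_i=\beta*1_{E_i'}$. Then $\|F_i\|_1\le|R|$ and $\|F_i\|_\omega\le(|R|/|T|)^{1/2}$, which proves (1). The mean of $F_i$ on $B_i$ is $\nu_i(E_i')$, so (2) follows from Markov's inequality.

Suppose that $F_1(x)>1/2$ and $F_2(y)>1/2$. Since $\beta$ is symmetric, some $t$ satisfies both $x-t\in E_1'$ and $y+t\in E_2'$. Thus $x+y\in E_1'+E_2'$, which proves (3). ∎

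### 8.2. Properties

We return to the assumptions of Section 4. The arguments are symmetric in the two indices, so we take $i=1$. For $j=1,2$ put
$$R_j=P_j+P_j-P_j,\qquad F_j=\mu_{P_j}\circ1_{P_j+P_j}.$$
Then $1_{P_j}\le F_j\le1_{R_j}$, $\|F_j\|_\omega\le L$ and $\|F_j\|_1\le Ls_j$. Also $|R_j+P_j|\lesssim s_j$. The number $d=\mathbb EF_2$ satisfies
$$d\lesssim s_2/p\lesssim n/s_1.$$

We record an elementary implication, obtained by treating the points with $h\le1/s$ and $h>1/s$ separately:
$$|g|\lesssim1/s+h\quad\Longrightarrow\quad\|g\|_3^3\lesssim\|g\|_2^2/s+\|h\|_3^3.\tag{8.2}$$

*Proof of Property 1.* Let $Y=[R_1,R_2]\supseteq[P_1,P_2]$. The nonnegative function $\mu_{P_j}\circ1_{R_j+P_j}$ equals $1$ on $R_j$, has sum $\lesssim s_j$, and has Wiener norm $\lesssim1$. By Proposition 6.1,
$$|Y|\lesssim s_1s_2/p+\sqrt p\lesssim n.\qquad∎$$

*Proof of Property 2.* Let $T=Z+A_1'$. Since $1_{A_1'}\le F_2^\dagger$, Proposition 6.1 and Parseval's identity give
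$$|Z||A'|\le\langle1_Z*F_2^\dagger,1_T\rangle\le d|Z||T|+3L\sqrt{p|Z||T|}.$$
So $|T|\gtrsim\min(s_1,n^2|Z|/p)$. This suffices when $m=p\max(s_1,s_2)/n^2$.

In the remaining case we are in setting (b) with $n\ge p^{2/3}$. Write $s=s_1=s_2$ and $F=F_1=F_2$. For $t\ne0$, Weil's bound for rational functions gives
$$\sum_{x\ne0,-t}\exp\Big(\frac{2\pi\mathrm i}p\Big(a_1x+\frac{a_2}x+\frac{a_3}{x+t}\Big)\Big)\ll\sqrt p\qquad\text{for }(a_1,a_2,a_3)\ne0.$$
Expanding $F$ in characters, we obtain
$$(1_{A_1'}\circ1_{A_1'})(t)\le\sum_{x\ne0,-t}F(x)F\Big(\frac1x\Big)F\Big(\frac1{x+t}\Big)\lesssim pd^3+\sqrt p\lesssim\frac{n^2}s.$$
Hence $\|1_Z*1_{A_1'}\|_2^2\lesssim|Z|n+|Z|^2n^2/s$. By Cauchy–Schwarz, $|T|\gtrsim\min(n|Z|,s)$, as required. ∎

*Proof of Property 3.* Apply Proposition 6.3 to $Y=[R_1,R_2]$ with $B=P_2$ and $T=R_2+P_2$. Here $\tau_0\lesssim ns_2/p+1\lesssim n^2/s_1$. Let $r=1_{Y_1}\circ1_{Y_1}$ and $h_1=n^{-2}r1_{\{r>\tau_0\}}$. By (3.2),
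$$r/n^2\lesssim1/s_1+h_1,\qquad\|h_1\|_3^3\lesssim\frac{s_2\log p}{n^4}\lesssim\frac\eta{s_1^2}.\tag{8.3}$$
The first claim follows because $\rho=\rho_{A_1'}$ satisfies $\rho\lesssim r/n^2$. For the second, sum the inequality $\rho^3\lesssim\rho/s_1^2+h_1^3$ and use $\eta\le1$. ∎

*Proof of Property 4.* We have $1_{A_1'}\le F_1F_2^\dagger\le1_{Y_1}$. Put $w=F_1\cdot(F_2^\dagger-d)$, and define $T$ by (3.1) with $B=A'_{1'}$. Then
$$\sum_{x\in A_1'}f(x)^2\le d\|f\|_2^2+\sum_{y,z}T(y,z)\psi(y)\psi(z)\le d\|f\|_2^2+\|T\|_2\|\psi\|_2^2.\tag{8.4}$$

We estimate $g=n^{-2}\,w\circ w$ in two ways. First, $|w|\le1_{Y_1}+dF_1$, so by (8.3),
$$|g|\le n^{-2}\big(r+2d|Y|+d^2\|F_1\|_1\big)\lesssim1/s_1+h_1.$$
Second, $\|w\|_2^2\lesssim n+d^2s_1\lesssim n$, and $\|\hat w\|_\infty\lesssim\sqrt p$ by Proposition 6.1. So by (3.2),
$$\|g\|_2^2\le n^{-4}\|\hat w\|_\infty^2\|w\|_2^2\lesssim p/n^3\lesssim\eta/s_1.$$

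By (8.2), $\|g\|_3^3\lesssim\eta/s_1^2$. Now (3.1), Hölder's inequality and Property 3 for the index $1'$ give
$$\|T\|_2^2\le n^2\|g\|_3\|\rho_B\|_3^2\lesssim\eta^{1/3}n^2/s_1^2.$$
Substitute this into (8.4) and divide by $|A'|$. ∎

## 9. Proofs of the Main and Supplementary Lemmas

### 9.1. From third moments to a frame

**Technical Lemma.** *Let $A$ be $K$-extremal and let $L\ge K$. Suppose that $A''\subseteq A$ has at least $n/2$ elements and $\|\rho_{A''_i}\|_3^3\le L/s_i^2$ for $i=1,2$. Then there is an $L^{O(1)}$-frame with $|A\setminus[P_1,P_2]|\lesssim m$.*

*Proof.* Passing to a subset of relative density $\theta$ multiplies $\rho$ by at most $\theta^{-2}$ at each point. So we may apply Proposition 6.5 first to $A''_1,A''_{1'}$ in $G_1$, and then to the resulting subset of $A''$ in $G_2$. This gives sets $P_i$ and $A'\subseteq A''\cap[P_1,P_2]$ with
$$|A'|\gtrsim n,\qquad|P_i|\gtrsim s_i,\qquad|P_i+P_i|\lesssim s_i.$$

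In setting (b) we must also arrange that $P_1=P_2$. Let $s=s_1=s_2$ and $D=(P_1-P_1)\cap(P_2-P_2)$. By Hölder's inequality,
$$1/s\le\langle\rho_{A_1'},\rho_{A_2'}\rangle\lesssim|D|^{1/3}s^{-4/3},$$
so $|D|\gtrsim s$. Ruzsa's triangle inequality gives $|D||P_1+P_2|\le|P_1+D||P_2+D|\lesssim s^2$. We may therefore replace both sets by $P_1\cup P_2$. In either setting we now have an $L^{O(1)}$-frame with $A'\subseteq[P_1,P_2]$.

It remains to capture the rest of $A$. Fix $i$, write $P=P_i$, and put $Z_z=A_i\cap(z+P)$ for $z\in G_i$. Since $Z_z+A'_{i'}\subseteq S_i\cap(z+P+P)$, we have
$$\sum_z|Z_z+A'_{i'}|\le s_i|P+P|.$$
Property 2 then gives
$$\sum_z\min(1,|Z_z|/m)\lesssim s_i.\tag{9.1}$$

Call $z$ *heavy* if $|Z_z|\ge m$, and *light* otherwise. Call $y\in A_i$ *exceptional* if more than half of the points of $y-P$ are light. By (9.1), the number of exceptional elements is at most
$$\frac2{|P|}\sum_{z\text{ light}}|Z_z|\lesssim m.$$

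Let $X_i$ be a maximal set of non-exceptional elements $y$ for which the sets $y-P$ are disjoint. Each of these sets contains at least $|P|/2$ heavy points, and there are $\lesssim s_i$ heavy points by (9.1). So $|X_i|\lesssim1$. By maximality, every non-exceptional element lies in $X_i+P-P$. The sets $(X_i\cup X_{i'}\cup\{0\})+P_i-P_i$ form the required frame. ∎

### 9.2. Proof of the Supplementary Lemma

Apply Proposition 6.3 with $Y=A$, $B=A_{j'}$ and $T=S_j$. Since $n^2\ge p$, we have $\tau_0\ll ns_j/p$. Therefore
$$\|\rho_{A_i}\|_3^3\ll\frac{\tau_0^2n^2+ns_j^2\log p}{n^6}\ll\frac{K^2(1+\Lambda)}{s_i^2}.\tag{9.2}$$
In case (I), $\Lambda\le1$. In case (II) with $K\ge p^c$, we have $\Lambda\le K^4$. In both situations the Technical Lemma finishes the proof.

So suppose that we are in case (II) with $K<p^c$. Write $s=s_1=s_2$, and recall that $\eta\le p^{-1/7}$. By (9.2), the Technical Lemma and (3.2), there is an $L$-frame with $L=p^{O(c)}$ such that $A'=A\cap[P_1,P_2]$ has at least $3n/4$ elements. From now on $\lesssim$ hides a factor $p^{O(c)}$, with the implied constant independent of $c$. We shall remove the factor $1+\Lambda$ from (9.2) for a large subset of $A'$.

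*Step 1: a better majorant.* Let $\theta=p^{-1/100}$, fix $j$, and put $\mu=\mu_{A'_{j'}}$. The function $\mu\circ1_{S_j}$ equals $1$ on $A_j'$. Write $1_{S_j}=\psi_\sharp+\psi_\flat$, where $\psi_\sharp$ is the projection onto the characters with $|\hat\mu|\ge\theta$. Both parts are real. Put $f_\sharp=\mu\circ\psi_\sharp$ and $f_\flat=\mu\circ\psi_\flat$.

We have $\|\psi_\flat\|_2^2\le s$ and $\|f_\flat\|_2^2\le\theta^2s$. By Property 4,
$$\mathbb E_{x\in A_j'}f_\flat(x)^2\lesssim\theta^2+\eta^{1/6}\le2p^{-1/50}.$$
For small $c$, it follows that $f_\sharp\ge1/2$ on at least nine tenths of $A_j'$. By Property 3,
$$\|f_\sharp\|_\omega\le\theta^{-1}\,\mathbb E_\gamma|\hat\mu|^2|\hat1_{S_j}|\le\theta^{-1}\|\mu\circ\mu\|_2\sqrt s\lesssim\theta^{-1}.$$

Thus $H_j=4f_\sharp^2$ is nonnegative and satisfies
$$\|H_j\|_1\le4s,\qquad\|H_j\|_\omega\lesssim\theta^{-2}.$$
The point is that the first bound contains no power of $L$. The set
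$$A''=\{x\in A':H_1(\varphi_1(x))\ge1,\ H_2(\varphi_2(x))\ge1\}$$
has at least $n/2$ elements.

*Step 2: a better third moment.* Let $\{i,j\}=\{1,2\}$ and $\rho=\rho_{A_i''}$. Since $1_{A_i''}\le H_j^\dagger$,
$$\rho\le\frac2n\,\mu_{A_i''}\circ H_j^\dagger\le\frac{16K}s+\frac2n\,\mu_{A_i''}\circ(H_j^\dagger-\mathbb EH_j).$$
Put $g=\max(\rho-16K/s,0)$. By Proposition 6.1 and (3.2),
$$\|g\|_2^2\lesssim\theta^{-4}p/n^3\lesssim\theta^{-4}\eta/s.$$
Also $g\le4\rho_{A_i'}\lesssim1/s+h_i$ by Property 3. Hence (8.2) gives $\|g\|_3^3\lesssim\theta^{-4}\eta/s^2$.

Since $\theta^{-4}\eta\le p^{-1/10}$, we get $\|g\|_3^3\le1/s^2$ for small $c$. The function $\rho-g$ is nonnegative, is at most $16K/s$, and has sum at most $1$. Therefore
$$\|\rho_{A_i''}\|_3^3\ll K^2/s^2\qquad(i=1,2).$$
A second application of the Technical Lemma, now with parameter $O(K^2)$, completes the proof. ∎

### 9.3. Proof of the Main Lemma

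By the Supplementary Lemma and (3.2), there is an $O_K(1)$-frame for which $A'=A\cap[P_1,P_2]$ has $(1-o(1))n$ elements.

Fix a small $\varepsilon>0$. Since $\eta=o(1)$, Properties 3 and 4 give the hypotheses of the Wrapper Theorem with $L=O_K(1)$. In setting (a), apply it to the pairs $(A_1',A_1')$ and $(A_2',A_2')$. In setting (b), apply it to $(A_1',A_2')$. In either case we obtain functions $F_1$ on $G_1$ and $F_2$ on $G_2$.

The set $\{F_i\ge1/4\}$ has $O_K(s_i)$ elements. So there is a multiple $\theta_i\in[1/2,3/4]$ of $\varepsilon$ such that $|F_i-\theta_i|<\varepsilon$ at only $O_K(\varepsilon s_i)$ points. Put $W_i=\{F_i>\theta_i\}$. By the Wrapper Theorem,
$$|A\setminus[W_1,W_2]|\le(24\varepsilon+o(1))n,\qquad|(W_i+W_{i'})\setminus S_i|\le\varepsilon s_i.\tag{9.3}$$

By the Weierstrass theorem there are polynomials $q_i^\pm$, depending only on $\varepsilon$ and $\theta_i$, such that for $0\le t\le1$,
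$$q_i^-(t)\le1_{\{t>\theta_i\}}\le q_i^+(t),\qquad q_i^+(t)-q_i^-(t)\le\varepsilon t+1_{\{|t-\theta_i|<\varepsilon\}}.$$
To obtain them, take continuous cutoffs below and above the indicator, divide by $t$, and approximate from below and above within $\varepsilon/2$.

The functions $g_i^\pm=q_i^\pm(F_i)$ have Wiener norm $O_{K,\varepsilon}(1)$ and sum $|W_i|+O_K(\varepsilon s_i)$. On $G_1\times G_2$ we have
$$g_1^+g_2^-+g_1^-g_2^+-g_1^+g_2^+\ \le\ 1_{W_1\times W_2}\ \le\ g_1^+g_2^+.$$
Applying Proposition 6.1 to each product gives
$$|[W_1,W_2]|=|W_1||W_2|/p+O_K(\varepsilon n)+O_{K,\varepsilon}(\sqrt p).\tag{9.4}$$

Now let $\varepsilon\to0$ sufficiently slowly. Points (1) and (2) of the Main Lemma follow from (9.3) and (9.4). They imply $|W_1||W_2|\gg_Ks_1s_2$. Since $|W_i|\ll_Ks_i$, it follows that $|W_i|\gg_Ks_i$. By (9.3), $|S_i|\ge|W_i|-o(s_i)\gg_Ks_i$. So the error $o(s_i)$ in (9.3) is $o(|S_i|)$, which is point (3). ∎

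*Remark.* Proposition 6.1 alone gives a weaker form of Proposition 6.3. Take $F=\mu_B\circ1_T$. Then $r\le|Y|\,\mathbb EF+1_{Y_i}\circ(F^\dagger-\mathbb EF)$ and $r\le|Y|$, so
$$\sum_{r>\tau_0}r^3\ll p|Y|^2|T|/|B|.$$
If $s_1=s_2=s$, this yields (8.3) and (9.2) with $\log p$ replaced by $Kp/s$, including in the definitions of $\Lambda$ and $\eta$. For $n\ge p^{5/7}$ we then have $\Lambda\le\sqrt K$ and $\eta=p^2/n^3=o(1)$, and both lemmas follow as before. In particular, the conjecture of [Se] holds with $\varepsilon=2/7$ without any appeal to Proposition 6.2.
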